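\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\trim}{\hat c}

\title{A simpler size-approximation algorithm for $k$-Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Young's size-approximation theorem for $k$-Median with arbitrary non-negative costs. The theorem says that, given an instance with $n>k$ customers and $m$ edges, one can find fewer than $(1+2\ln(n/k))\,k$ centers that cost no more than the best $k$ centers, in time $O(k\,m\log(n/k)\log m)$. Our algorithm repeatedly opens the two centers that define an edge of a planar convex hull. It needs no estimate of the optimal cost, and its analysis rests on one linear identity.
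\end{abstract}

\section{Introduction}\label{sec:intro}

The input to the \emph{$k$-Median} problem is a set $U$ of \emph{centers}, a set $W$ of $n$ \emph{customers}, a set $E\subseteq U\times W$ of $m$ edges with costs $c_{ij}\ge0$, and an integer $k$ with $1\le k<n$. No triangle inequality is assumed. When a set $C\subseteq U$ is opened, each customer pays for its cheapest edge to $C$, and the total payment is the \emph{cost} $c(C)$. The task is to open $k$ centers as cheaply as possible. An \emph{$\alpha$-size-approximation algorithm} may open up to $\alpha k$ centers, but must not exceed the optimal cost for $k$ centers.

When all edges have cost zero, the sets of finite cost are the solutions of a Set Cover instance. So, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm achieves $\alpha=(1-\eps)\ln n$ for a fixed $\eps>0$~\cite{Feige,DS}.

Lin and Vitter~\cite{LV} came within a factor $1+\eps$ of the optimal cost using $(1+1/\eps)(1+\ln n)k$ centers. Young~\cite{Young00} reduced the number to $(1+\ln(n+n/\eps))k$. Chrobak, Kenyon, Noga and Young~\cite{CKNY} removed the loss in cost, obtaining $\alpha=O(\log n)$. Finally, Young~\cite{Young25} achieved $\alpha<1+2\ln(n/k)$ in time $O(k\,m\log(n/k)\log m)$. This is less than twice the classical bound $1+\ln(n/k)$ for greedy Set Cover. His guarantee holds even against the optimum $\lambda^*$ of the linear program (LP) in Figure~\ref{fig:lp}, which is at most the cost of any $k$ centers.

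We prove this last theorem, with the same size, cost and time bounds, by a simpler argument (Corollary~\ref{cor:main}). An algorithm for the problem must control two quantities: how many customers are unserved, and how much the others pay. Young merges them into one potential function. That function depends on $\lambda^*$, so his algorithm also has to search for and maintain a certified lower bound on $\lambda^*$. We keep the two quantities apart, as the coordinates of a point in the plane. Opening \emph{two} centers then makes the required progress in both coordinates, and the pair can be found without reference to $\lambda^*$.

\begin{figure}[t]
\[
\begin{aligned}
\text{minimize}\quad & \textstyle\sum_{(i,j)\in E}c_{ij}\,y_{ij}\\
\text{subject to}\quad & 0\le y_{ij}\le x_i && \text{for } (i,j)\in E,\\
& \textstyle\sum_{i:(i,j)\in E}y_{ij}=1 && \text{for } j\in W,\\
& \textstyle\sum_{i\in U}x_i=k .
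\end{aligned}
\]
\caption{The LP relaxation. It is used only in the analysis.}\label{fig:lp}
\end{figure}

\section{Preliminaries}\label{sec:prelim}

Let $N(i)$ be the set of customers adjacent to center $i$, and discard centers with $N(i)=\emptyset$. Let $d_j(C)$ be the cost of the cheapest edge from customer $j$ to $C$, or $\infty$ if there is none. We call $d_j(C)$ the \emph{distance} of $j$ from $C$, so $c(C)=\sum_j d_j(C)$. We take $0\cdot\infty=0$. Running times count arithmetic operations and comparisons.

We assume that the LP is feasible. (Otherwise $\lambda^*=\infty$ and any cost is acceptable, so the algorithm can return $\emptyset$ if one of its steps is impossible.) As in~\cite{CKNY,Young25}, we also assume that each customer has an edge of cost zero. Subtracting $d_j(U)$ from every edge at each customer $j$ arranges this, and lowers $\lambda^*$ and every $c(C)$ by the same amount.

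Two ranges of $k$ can be handled in time $O(m)$. If $k=1$, the constraints force $y_{ij}=x_i$, so the best single center has cost $\lambda^*$. If $k<n\le 2k$, opening a zero-cost center for every customer uses at most $n<(1+2\ln(n/k))k$ centers. From now on, $k\ge2$ and $n>2k$.

Put $p=1-1/k$. Let $t$ be the least integer with $(n-1)p^t<2k$, and let $r=\lceil (n-1)p^t\rceil$. Then $t\ge1$ and $r<n$. Our algorithm opens at most $2t+r$ centers. The exact size bound in~\cite{Young25}, proved there for $2\le k\le n/3$, is $T+2k$, where
\[
T=\Big\lceil k\ln\frac{n^2}{2k(2k+1)}\Big\rceil .
\]

\begin{lemma}\label{lem:size}
$2t+r\le T+2k<(1+2\ln(n/k))\,k$.
\end{lemma}

This is a calculation, given in Appendix~\ref{sec:appendix}.

We measure progress by the objective of $k$-Median with outliers~\cite{CKMN}, allowing the number of outliers to be fractional.

\begin{definition}[trimmed cost]\label{def:trim}
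For $C\subseteq U$ and real $u\in[0,n]$, the \emph{trimmed cost} is
\[
\trim(u,C)=\min\Big\{\sum_{j\in W}(1-z_j)\,d_j(C)\;:\;z\in[0,1]^W,\ \sum_{j\in W}z_j=u\Big\}.
\]
\end{definition}

Here $z_j$ is the fraction of customer $j$ left unserved. The minimum is attained by the \emph{farthest-first} vector $z$, which is $1$ on the $\lfloor u\rfloor$ farthest customers, $u-\lfloor u\rfloor$ on the next, and $0$ on the rest. (Ties are broken by index.) Enlarging $C$ cannot increase $\trim(u,C)$. Also, $\trim(u,C)$ is convex in $u$, because averaging two vectors $z$ averages both sums in the definition.

The next lemma is the heart of the proof.

\begin{lemma}[two centers]\label{lem:pair}
Given $C\subseteq U$ and $u\in[0,n]$ with $\trim(u,C)<\infty$, one can find in time $O(m\log m)$ centers $i,i'$, not necessarily distinct, such that
\[
\trim\big(pu,\,C\cup\{i,i'\}\big)\;\le\;p\,\trim(u,C)+(1-p)\lambda^*.
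\]
\end{lemma}

Section~\ref{sec:alg} derives the main result from this lemma, and Section~\ref{sec:pair} proves the lemma.

\section{Algorithm}\label{sec:alg}

Like the algorithm in~\cite{Young25}, ours has two phases. The first shrinks the number of unserved customers geometrically, as the greedy algorithm does for Set Cover. The second serves the last few customers individually.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Start with $C=\emptyset$ and $u=n$. Repeat $t$ times: add to $C$ the centers given by Lemma~\ref{lem:pair}, and replace $u$ by $pu$.
\item Take the $r$ customers farthest from $C$, and add a zero-cost center for each.
\end{enumerate}

\begin{theorem}[first phase]\label{thm:first}
The first phase ends with $\trim(np^t,C)\le(1-p^t)\lambda^*$.
\end{theorem}
\begin{proof}
We show that $\trim(np^h,C)\le(1-p^h)\lambda^*$ after $h$ iterations. For $h=0$ both sides are zero. If the bound holds for $h$, then by Lemma~\ref{lem:pair} the next iteration gives trimmed cost at most $p(1-p^h)\lambda^*+(1-p)\lambda^*=(1-p^{h+1})\lambda^*$.
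\end{proof}

\begin{theorem}[second phase]\label{thm:second}
The second phase ends with a set of cost at most $\lambda^*$.
\end{theorem}
\begin{proof}
Let $C$ be the result of the first phase, let $S$ consist of all but the $r$ customers farthest from $C$, and put $\eps=p^t<1$. Since $n\eps\le r+\eps$, the farthest-first vector for $u=n\eps$ has $z_j\le\eps$ for all $j\in S$. Hence
\[
(1-\eps)\sum_{j\in S}d_j(C)\;\le\;\trim(n\eps,C)\;\le\;(1-\eps)\lambda^*.
\]
So the customers in $S$ pay at most $\lambda^*$ in total. After the second phase the others pay nothing.
\end{proof}

By Lemma~\ref{lem:size}, the first phase has $t=O(k\log(n/k))$ iterations. Each takes time $O(m\log m)$, as does the second phase. Together with the two easy ranges of $k$, this proves the main result.

\begin{corollary}[Young's theorem~\cite{Young25}]\label{cor:main}
For $1\le k<n$, a set of fewer than $(1+2\ln(n/k))\,k$ centers with cost at most $\lambda^*$ can be found deterministically in time $O(k\,m\log(n/k)\log m)$. If $n>2k$, the set has size at most $T+2k$.
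\end{corollary}

\section{Two centers are as good as a random one}\label{sec:pair}

For intuition, recall the experiment of~\cite{Young00}. Given an optimal LP solution $(x,y)$, draw center $i$ with probability $x_i/k$, and reassign each customer $j$ to it with probability $y_{ij}/x_i$. In expectation this makes exactly the progress required by Lemma~\ref{lem:pair}, although no single outcome need do so. But the outcomes are points in the plane. Directly below their mean lies an edge of their convex hull, and that edge involves only two centers.

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $z$ be the farthest-first vector for $(u,C)$, and let $w_j=(1-z_j)d_j(C)<\infty$ be the payment of customer $j$. Represent the current state by the point
\[
P=\big(u,\;\trim(u,C)\big)=\sum_{j\in W}(z_j,w_j).
\]
Reassigning all of customer $j$ to center $i$ would move this point by $v_{ij}=(-z_j,\;c_{ij}-w_j)$. For each center $i$ define the polygon
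\[
Z_i=\Big\{P+\sum_{j\in N(i)}s_j\,v_{ij}\;:\;s\in[0,1]^{N(i)}\Big\},
\]
and let $K$ be the convex hull of $\bigcup_i Z_i$. The algorithm finds the lowest point $Q$ of $K$ with first coordinate $pu$. As a boundary point, $Q$ lies between two (possibly equal) vertices of $K$. One belongs to some $Z_i$ and the other to some $Z_{i'}$. The algorithm returns $i$ and $i'$.

\medskip\noindent\emph{Correctness.}
Let $(x,y)$ be an optimal LP solution. Using $\sum_g x_g=k$ and $\sum_g y_{gj}=1$,
\begin{equation}\label{eq:mean}
\sum_{g\in U:\,x_g>0}\frac{x_g}{k}\Big(P+\sum_{j\in N(g)}\frac{y_{gj}}{x_g}\,v_{gj}\Big)
\;=\;P+\frac{(0,\lambda^*)-P}{k}
\;=\;\big(pu,\;p\,\trim(u,C)+(1-p)\lambda^*\big).
\end{equation}
The left side is a convex combination of points of the polygons $Z_g$, so it lies in $K$. Thus $Q$ exists, and its height is at most $p\,\trim(u,C)+(1-p)\lambda^*$.

Now take any point $(u',b)\in Z_i$, with coefficients $s$. Set $s_j=0$ for $j\notin N(i)$, and put $z'_j=(1-s_j)z_j$. Then $\sum_j z'_j=u'$ and $1-z'_j=(1-s_j)(1-z_j)+s_j$, so
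\[
\trim\big(u',C\cup\{i,i'\}\big)\;\le\;\sum_{j\in W}(1-z'_j)\,d_j(C\cup\{i\})
\;\le\;\sum_{j\in W}(1-s_j)w_j+\sum_{j\in N(i)}s_jc_{ij}\;=\;b .
\]
That is, $Z_i$ lies on or above the graph of the convex function $\trim(\,\cdot\,,C\cup\{i,i'\})$. By symmetry so does $Z_{i'}$, and hence so does $Q$. This is the claimed inequality.

\medskip\noindent\emph{Run time.}
Computing $z$ and the vectors $v_{ij}$ takes time $O(m+n\log n)$. A vertex of $Z_i$ is the unique maximizer of some linear function, so it equals $P$ plus the sum of those $v_{ij}$ on which that function is positive. All the $v_{ij}$ lie in the closed left half-plane. So, when the nonzero ones are sorted by angle, the vectors in this sum form a prefix or a suffix. Taking all prefix and suffix sums for all centers therefore gives, in time $O(m\log m)$, a list of $O(m)$ points with convex hull $K$, each labeled by its center. Graham's algorithm~\cite{Graham} computes the convex hull of these points in time $O(m\log m)$, and a scan of its edges finds $Q$, $i$ and $i'$.
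\end{proof}

\section{Conclusion}\label{sec:conclusion}

We close with remarks on the implementation, the sources of the ideas, and a question.

\paragraph{Implementation.}
Only $C$ and $u=np^h$ pass from one iteration to the next. For rational inputs, all numbers therefore have polynomially many bits.

The time bound can also be lowered to $O(m\log m+k\,m\log(n/k))$. Sort the edges at each center by cost once, at the start. In each iteration, find $z$ by linear-time selection~\cite{BFPRT}. The vector $v_{ij}$ is vertical if $z_j=0$ and equals $(-1,c_{ij})$ if $z_j=1$. At most one $z_j$ is fractional, so all the angular orders can be read off in time $O(m)$. Finally, the edge of the lower hull of $O(m)$ points that meets a given vertical line can be found in time $O(m)$~\cite{KS}.

\paragraph{Comparison to previous works.}
Identity~\eqref{eq:mean} is the expected outcome of one step of the sampling scheme in~\cite{Young00}. Finishing with a zero-cost center appears in~\cite{CKNY}, and the idea of doing so for about $2k$ customers is from~\cite{Young25}. Meeting one side constraint by a convex combination of two solutions is familiar from the bi-point solutions of Jain and Vazirani~\cite{JV}. Our contribution is to take such a combination in every step of the sampling scheme, and to open both of its centers.

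By contrast, \cite{Young25} opens one center per step, guided by the \emph{capped cost}
\[
\sum_{j\in W}\min\big\{1/(2k+1),\;(1-2k/n)\,d_j(C)/\lambda\big\}.
\]
This requires a rule for raising the parameter $\lambda$, a proof that $\lambda$ never passes $\lambda^*$, and a binary search over breakpoints to apply the rule. The second phase must then both eliminate the capped customers and win back a factor $1-2k/n$ in cost. None of these steps is needed here, because the trimmed cost never exceeds $\lambda^*$. The one tool we add is the planar convex hull.

\paragraph{Open problems.}
Young~\cite{Young25} asks whether the coefficient $2$ of $\ln(n/k)$ can be reduced. In our proof that coefficient is the number of endpoints of an edge. Can the invariant of Theorem~\ref{thm:first} be maintained efficiently with fewer than two new centers per iteration on average?

\appendix
\section{Appendix}\label{sec:appendix}

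\begin{proof}[Proof of Lemma~\ref{lem:size}]
Put $a=2k-1$, $q=(n-1)p^t$ and $L=2k\ln\frac n{2k}$. By the choice of $t$ we have $2k-2\le q<2k$, so $|q-a|\le1$ and $q\ge2$. Bernoulli's inequality gives $\big(\frac n{2k}\big)^{2k/a}\ge\frac{n-1}a$, that is, $a\ln\frac{n-1}a\le L$. Using $\ln\frac1p=\ln\frac{a+1}{a-1}\ge\frac2a$ and then $\ln\frac aq\le\frac aq-1$,
\[
2t+q\;\le\;a\ln\frac{n-1}{q}+q\;\le\;L+a\Big(\frac aq-1\Big)+q\;=\;L+a+\frac{(q-a)^2}{q}\;\le\;L+2k-\frac12 .
\]
Rounding up gives $2t+r\le\lceil L-\frac12\rceil+2k$.

Next, $T=\lceil L-k\ln(1+\frac1{2k})\rceil$, and $\frac25\le\frac k{2k+1}\le k\ln(1+\frac1{2k})\le\frac12$. So $\lceil L-\frac12\rceil\le T<L+\frac35$. Since $(2\ln2-1)k>\frac35$ for $k\ge2$,
\[
2t+r\;\le\;T+2k\;<\;L+2k+\tfrac35\;<\;(1+2\ln(n/k))\,k. \qedhere
\]
\end{proof}

\end{document}
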